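\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Vol}{Vol}

\title[A Lorentz gas of prime points]{The linear Boltzmann equation for a
Lorentz gas of prime points in any dimension}
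\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorems of Gallavotti, Spohn and Boldrighini--Bunimovich--Sinai derive the
linear Boltzmann equation from the motion of a particle among small spherical
obstacles placed at random. For obstacles on a lattice, the equation is known
to fail. We prove that it holds, in every dimension $d\ge2$, for an explicit
configuration that does not depend on the radius of the obstacles: the points
of $\Z^d$ whose coordinates are all prime up to sign.

No unproved hypothesis on the primes is used. We also show that for almost all
starting points in the lattice, it is enough that the initial direction be
random.
\end{abstract}

\maketitle

\section{Introduction}

In the Lorentz gas, a point particle moves at unit speed in $\R^d$, where
$d\ge2$, and bounces elastically off fixed balls of radius $r$. Lorentz
\cite{Lorentz} proposed that for small $r$, on the scale of the mean free path,
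the density of the particle in phase space obeys the linear Boltzmann equation
\begin{equation}\label{eq:boltzmann}
(\partial_t+v\cdot\nabla_Q)f_t(Q,v)
=\int_{\Sp}\sigma(v,v')\bigl(f_t(Q,v')-f_t(Q,v)\bigr)\,dv'.
\end{equation}
Here $\Sp$ is the unit sphere and $\sigma(v,v')=\frac14|v-v'|^{3-d}$. The
measure $\sigma(v,v')\,dv'$ is the image of Lebesgue measure on the unit ball
of $v^\perp$ under the map that sends the impact parameter to the outgoing
velocity. Its mass is the volume $\kappa$ of the unit ball of $\R^{d-1}$.

Gallavotti \cite{Gallavotti} justified the equation for random obstacles, and
Spohn \cite{Spohn} proved a more general result. We state the basic case.

\begin{theorem}\label{thm:poisson}
Let the centres of the obstacles form a Poisson process of intensity $1$, and
measure lengths and times in units of $r^{1-d}$. If the initial condition has
density $f_0$, then as $r\to0$ the law of the particle at time $t$, averaged
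over the obstacles, converges weakly to the solution $f_t$ of
\eqref{eq:boltzmann}.
\end{theorem}

Boldrighini, Bunimovich and Sinai \cite{BBS} proved, in the plane, that the
conclusion holds for almost every realisation of the Poisson process. The
equation has also been derived for randomly diluted lattices, with a dilution
that depends on $r$, by Caglioti, Pulvirenti and Ricci \cite{CPR}; see also
Ricci and Wennberg \cite{RW}.

These results do not name a single configuration for which Lorentz's
prediction is correct, and the obvious candidates behave differently. For a
lattice, the free path length has a heavy tail \cite{BGW} and
\eqref{eq:boltzmann} fails \cite{Golse}. Marklof and Str\"ombergsson found the
true limit, which has memory, for lattices \cite{MS1} and then for a class of
configurations that includes many quasicrystals \cite{MS2}. We know of no
published derivation of \eqref{eq:boltzmann} for an explicit configuration.

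Here we give one in every dimension, including the physical case $d=3$. Before
stating the result, we describe the limit process and the configuration.

\begin{definition}\label{def:flight}
The \emph{random flight} with initial velocity $v_0$ is the sequence
$(v_0,\tau_1,v_1,\tau_2,v_2,\dots)$ in which $(v_j)$ is a Markov chain on $\Sp$
with transition density $\sigma/\kappa$, and the $\tau_j$ are exponential
variables of rate $\kappa$, independent of one another and of the chain. A
particle that travels with velocity $v_{j-1}$ for time $\tau_j$, for
$j=1,2,\dots$ in turn, has a density that evolves by \eqref{eq:boltzmann}.
\end{definition}

Let $\cP=\{\pm2,\pm3,\pm5,\dots\}$, and centre an obstacle of radius $r<1/2$ at
each point of $\cP^d$. At distance about $N$ from the origin, the centres have
density about $(\log N)^{-d}$. The right unit of length is therefore the large
solution $N=N(r)$ of
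\begin{equation}\label{eq:scaling}
Nr^{d-1}=(\log N)^d.
\end{equation}
For a particle that starts at $q$ with velocity $v_0$, let $N\tau_j$ be the
length of its $j$th free flight and $v_j$ its velocity after the $j$th
collision. Its \emph{record} is
\[
\xi_n(q,v_0)=(v_0,\tau_1,v_1,\dots,\tau_n,v_n)\in X_n,
\qquad X_n=\Sp\times\bigl((0,\infty)\times\Sp\bigr)^n.
\]
If $q$ lies in an obstacle, or if there are fewer than $n$ collisions, the
record is an extra isolated point.

Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $d\ge2$, place the obstacles at the points of $\cP^d$, and let $(Q,V)$ have
a probability density $f_0$ on $\R^d\times\Sp$. For every $n\ge1$, as $r\to0$,
the pair $(Q,\xi_n(NQ,V))$ converges in distribution to $(Q,\xi)$, where, given
$(Q,V)$, the variable $\xi$ consists of the first $n$ steps of the random
flight with initial velocity $V$.

In particular, let $(q(t),v(t))$ be the trajectory that starts at $(NQ,V)$. For
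every $t\ge0$, the law of $(q(Nt)/N,v(Nt))$ converges weakly to the solution
$f_t$ of \eqref{eq:boltzmann} with initial value $f_0$.
\end{theorem}

We give some instances and a complement.

\begin{example}
For $d=3$ we have $N\sim 8r^{-2}\log^3(1/r)$. In the limit, the velocities
after successive collisions are independent and uniform on the sphere, and the
flight lengths divided by $N$ are independent and exponential with mean
$1/\pi$.
\end{example}

\begin{example}
For $d=2$ we have $N\sim r^{-1}\log^2(1/r)$. An observer at a random point of
$[0,N]^2$, looking in a random direction, sees further than $tN$ with
probability $e^{-2t}+o(1)$. This is so although $\cP^2$ has all the open
corridors that cause the heavy tail for $\Z^2$.
\end{example}

\begin{example}
Fix the starting point in $\Z^d\cap[-N,N]^d$ and choose only the direction at
random. The random flight still appears, unless the starting point belongs to
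an exceptional set of size $o(N^d)$. This needs a second moment argument, which
is given in Section \ref{sec:quenched}.
\end{example}

Our method gives no rate of convergence, and it does not treat a prescribed
starting point such as the origin. Note also that $\cP^d$ has density zero,
which is the reason for the logarithm in \eqref{eq:scaling}. We make no claim
about configurations of positive density.

Poisson statistics for primes are usually deduced from the Hardy--Littlewood
conjecture, as in the work of Gallagher \cite{Gallagher}. We avoid it as
follows. The tube swept out by a free flight contains about $\log^dN$ lattice
points. In a basis of $\Z^d$ adapted to the tube, their differences have
coordinates $O(\log N)$. Each Cartesian coordinate of such a difference is
thus a linear form, with coefficients $O(\log N)$, in one row of the basis
matrix. As the direction varies, that row is spread over a box of dimension
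$d$. This leads to systems of linear forms of the kind treated by Green, Tao
and Ziegler \cite{GT,MN,GTZ}, but with unbounded coefficients. The extension of
their theorem that we need is due to Bienvenu \cite{Bienvenu}.

To prove Theorem \ref{thm:main}, we first reduce it to a lower bound and expand
over sequences of obstacles, as is customary for Theorem \ref{thm:poisson}.
After some geometry of numbers, we evaluate this expansion for a randomly
diluted periodic set provided by the $W$-trick. We then compare the prime
points with that set one coordinate at a time. Dispersion at the collisions
allows us to treat the bases attached to different flights as independent.

\textbf{Asymptotic notation.} We write $L=\log N$ and $\theta=r/N$, so that
\eqref{eq:scaling} reads
\begin{equation}\label{eq:theta}
\theta^{d-1}=(L/N)^d.
\end{equation}
The symbol $o(1)$ refers to $N\to\infty$ with the other parameters fixed, and
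$N$ is assumed large in terms of them. Implied constants may depend on $d$ and
$n$; other dependences are shown by subscripts or stated in the text. We use
$\E$ for averages. In particular, $\E_{v_0}$ is the uniform average over $\Sp$.

\section{First reductions}\label{sec:reductions}

Fix $n$. On $X_n$, define measures $\mu_n$ and $\Pi$ by
\[
d\mu_n=\frac{dv_0}{|\Sp|}\prod_{j=1}^n\sigma(v_{j-1},v_j)\,d\tau_j\,dv_j,
\qquad d\Pi=e^{-\kappa(\tau_1+\dots+\tau_n)}\,d\mu_n.
\]
Thus $\Pi$ is the law of the random flight with a uniform initial velocity. An
element of $X_n$ determines a polygonal line with vertices $c_0=0$ and
$c_j=c_{j-1}+\tau_jv_{j-1}$. Let $U\subset X_n$ be the open set on which
\begin{itemize}
\item $v_j\ne v_{j-1}$ for $1\le j\le n$;
\item no coordinate of any $v_j$ vanishes;
\item $c_i\notin[c_{j-1},c_j]$ whenever $1\le i,j\le n$ and $i\notin\{j-1,j\}$.
\end{itemize}
We have $\Pi(U)=1$. Only the last condition needs comment. If $i>j$, then $c_i$
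has a density given the first $j$ edges. If $i<j-1$, then almost surely
$c_i\ne c_{j-1}$ and $v_{j-1}$ does not point from $c_{j-1}$ to $c_i$.

As the total mass is known, a lower bound will be enough.

\begin{proposition}\label{prop:lower}
Let $\cQ\subset\R^d$ be a cube with sides parallel to the axes, and let
$\Phi\ge0$ be continuous with compact support in $U$. Then, uniformly for
$x\in[0,1)^d$,
\[
\E_{u\in\Z^d\cap N\cQ}\E_{v_0}\Phi(\xi_n(u+x,v_0))\ge\int\Phi\,d\Pi-o(1).
\]
\end{proposition}

\begin{proof}[Proof that Proposition \ref{prop:lower} implies Theorem
\ref{thm:main}]
Average over $x$. The law of $u+x$ is then within $o(1)$, in total variation,
of the uniform law on $N\cQ$. The indicator of $O\cap U$, for $O$ open, is an
increasing limit of functions $\Phi$ as above. Since $\Pi(U)=1$, the
portmanteau theorem shows that the record converges in distribution to $\Pi$.
Hence, for bounded continuous $\Psi$,
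\[
\int\E_{v_0}f(Q,v_0)\Psi(\xi_n(NQ,v_0))\,dQ\longrightarrow
\iint f(Q,v_0)\Psi(\xi)\,d\Pi(\xi)\,dQ
\]
whenever $f(Q,v)=1_{\cQ}(Q)g(v)$ with $g$ continuous. These functions span a
dense subspace of $L^1$, so the limit holds for every $f\in L^1$. Taking
$f(Q,v)=f_0(Q,v)\chi(Q)$ with $\chi$ bounded and continuous gives the first
assertion.

On the event $\tau_1+\dots+\tau_n>t$, the rescaled position and velocity at
time $t$ are functions of $(Q,\xi_n)$ that are continuous almost everywhere for
the limit law. The limiting probability of this event tends to $1$ with $n$.
The second assertion follows.
\end{proof}

From now on we fix $\cQ$ and $\Phi$. All estimates will be uniform in $x$. We
translate by $-u$, so that the particle starts at $x$ and the centres form the
set
\[
\omega=\{y\in\Z^d:u+y\in\cP^d\}.
\]
This set is random only through the uniform point $u\in\Z^d\cap N\cQ$.

Given $v_0$ and $\by=(y_1,\dots,y_j)\in(\Z^d)^j$, the \emph{path through}
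$\by$ leaves $x_0=x$ with velocity $v_0$, is reflected at the first point $x_1$
where it meets the ball of radius $r$ about $y_1$, then at the first point
$x_2$ where it meets the ball about $y_2$, and so on. On each segment it
ignores all other balls. The path may not exist. When it does, we denote its
record by $\xi(v_0,\by)\in X_j$.

Call an element of $X_j$ \emph{tame} if
\begin{equation}\label{eq:tame}
\eta\le\tau_i\le\eta^{-1}\quad\text{and}\quad|v_i-v_{i-1}|\ge\eta
\qquad(1\le i\le j).
\end{equation}
We choose $\eta>0$ so that every element of the support of $\Phi$ is tame, and
so that all coordinates of its velocities are at least $\eta$ in absolute
value.

Suppose that $\xi(v_0,\by)$ lies in the support of $\Phi$. By compactness, the
point $x_i$ is at distance $\gg_\Phi N$ from $[x_{j-1},x_j]$ whenever
$1\le i,j\le n$ and $i\notin\{j-1,j\}$. So the $y_i$ are distinct, and the path
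meets the ball about $y_i$ only at $x_i$. Let $B=B(v_0,\by)$ be the set of
lattice points, other than the $y_i$, at distance at most $r$ from the path. If
$\by\subset\omega$ and $B\cap\omega=\emptyset$, the particle follows this path.
For a given $v_0$, these events are disjoint as $\by$ varies.

Let $\cT(v_0)$ be any family of tuples $\by$ whose records lie in the support
of $\Phi$. By the Bonferroni inequalities, for every odd $R$ the left-hand side
in Proposition \ref{prop:lower} is at least
\begin{equation}\label{eq:bonferroni}
\Sigma(\omega)=\E_{v_0}\sum_{\by\in\cT(v_0)}\Phi(\xi(v_0,\by))
\sum_{\substack{B'\subset B\\|B'|\le R}}(-1)^{|B'|}\,
\Prob(\by\cup B'\subset\omega).
\end{equation}

\section{Lattice points in thin tubes}

For $v\in\Sp$, let $A_v$ be the linear map that multiplies $\R v$ by $L/N$ and
$v^\perp$ by $L/r$. It has determinant $1$ by \eqref{eq:scaling}. This is the
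renormalisation used for the periodic gas in \cite{MS1}.

Partition $\Sp$ into \emph{cells} of diameter at most $\theta$ and measure
$\asymp\theta^{d-1}$, for instance the Voronoi cells of a maximal
$\theta/2$-separated set. A set of diameter $O(\theta)$ meets $O(1)$ cells. If
$|v-v'|\le\theta$, the distances from a vector $y$ to $\R v$ and to $\R v'$
differ by $O(\theta|y|)$. Since $(L/r)\theta|y|=(L/N)|y|\le|A_vy|$, we get
\begin{equation}\label{eq:samecell}
|A_{v'}y|\asymp|A_vy|\qquad\text{for $v,v'$ in the same cell.}
\end{equation}

Let $0<\eps<1$. A cell is \emph{regular} if it contains some $v$ such that
$|A_vy|\ge\eps$ for all $y\in\Z^d\setminus\{0\}$.

\begin{lemma}\label{lem:cells}
There are $O(\eps^d\theta^{1-d})$ irregular cells. For every regular cell $C$
there is a matrix $M_C\in\mathrm{GL}_d(\Z)$ such that
\begin{equation}\label{eq:basis}
\|A_vM_C\|+\|(A_vM_C)^{-1}\|\ll_\eps1\qquad(v\in C).
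\end{equation}
Moreover, let $v$ lie in a regular cell, let $x'\in\R^d$, and let $Z$ be a
coset of $q\Z^d$, where $1\le q\le L$. Then every convex set
$E\subset[-K,K]^d$ satisfies
\begin{equation}\label{eq:count}
(q/L)^d\,\#\{y\in Z:L^{-1}A_v(y-x')\in E\}=\Vol(E)+O_{\eps,K}(q/L).
\end{equation}
\end{lemma}

\begin{proof}
If $y\ne0$ and $|A_vy|<\eps$, then $|y|<\eps N/L$, and $v$ is within
$O(\eps r/(L|y|))$ of $\pm y/|y|$. So the irregular cells have total measure
\[
\ll\sum_{0<|y|<\eps N/L}\Bigl(\frac{\eps r}{L|y|}\Bigr)^{d-1}
\ll\eps^d\Bigl(\frac rL\Bigr)^{d-1}\frac NL=\eps^d.
\]
By Mahler's compactness criterion, a unimodular lattice with no nonzero vector
shorter than $\eps$ has a basis of vectors of length $O_\eps(1)$. This gives
\eqref{eq:basis} for one $v\in C$, and \eqref{eq:samecell} gives it for the
others. Finally, $L^{-1}A_v(Z-x')$ is a translate of a lattice with a
fundamental domain of volume $(q/L)^d$ and diameter $O_\eps(q/L)$. Counting the
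translates of this domain that meet $E$, and those that lie in $E$, proves
\eqref{eq:count}.
\end{proof}

We fix a choice of the matrices $M_C$. By \eqref{eq:basis}, their entries are
$O_\eps(N/L)$. In view of \eqref{eq:theta}, the number of possible values of a
row is of the same order as the number of cells. The next lemma shows that one
row nearly determines the cell.

\begin{lemma}\label{lem:rows}
Let $1\le i\le d$ and $z\in\Z^d$. Among the regular cells that contain a vector
whose $i$th coordinate is at least $\eta$ in absolute value, at most
$O_{\eps,\eta}(1)$ cells $C$ have $z$ as the $i$th row of $M_C$.
\end{lemma}

\begin{proof}
We may take $i=d$. In this proof, constants depend on $\eps$ and $\eta$. Let
$C$ be such a cell, with such a vector $v$. Write $\R v=\R(\alpha,1)$, where
$\alpha\in\R^{d-1}$ is bounded, and put
\[
G=\begin{pmatrix}(L/r)I&0\\0&L/N\end{pmatrix}
\begin{pmatrix}I&-\alpha\\0&1\end{pmatrix}M_C.
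\]
By \eqref{eq:basis}, each column of $M_C$ has length $O(N/L)$ and lies within
$O(r/L)$ of $\R v$. So $G$ is bounded. As $\det G=\pm1$, so is $G^{-1}$.

Let $\widetilde C$ be another such cell, and define $\widetilde v$,
$\widetilde\alpha$ and $\widetilde G$ in the same way. Since the last rows of
$M_C$ and $M_{\widetilde C}$ agree, there are an integer matrix $g$ and an
integer vector $c$ such that
\[
M_{\widetilde C}M_C^{-1}=\begin{pmatrix}g&c\\0&1\end{pmatrix},
\qquad
\widetilde GG^{-1}=
\begin{pmatrix}g&\theta^{-1}(g\alpha+c-\widetilde\alpha)\\0&1\end{pmatrix}.
\]
The last matrix is bounded. Hence $g$ is bounded,
$\widetilde\alpha=g\alpha+c+O(\theta)$, and $c$ is bounded too. There are
$O(1)$ choices of $(g,c)$, and each of them determines $\pm\widetilde v$ to
within $O(\theta)$.
\end{proof}

The only property of the reflections that we need is an upper bound.

\begin{lemma}\label{lem:dispersion}
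Let $0\le j\le n$, let $\by\in(\Z^d)^j$ and let $C$ be any cell. The set of
$v_0$ for which the path through $\by$ exists, has a tame record and satisfies
$v_j\in C$ has measure $O_\eta(\theta^{(j+1)(d-1)})$.
\end{lemma}

\begin{proof}
Take two such paths, mark the second with primes, and put
$\delta_i=|v_i-v_i'|$ and $\delta_{-1}=0$. The law of reflection gives
\[
x_i=y_i+r\frac{v_i-v_{i-1}}{|v_i-v_{i-1}|}\qquad(1\le i\le j).
\]
Hence $|x_i-x_i'|\ll_\eta r(\delta_{i-1}+\delta_i)$, while $x_0=x_0'$. The
vector $v_i$ is the direction of $x_{i+1}-x_i$, whose length is at least
$\eta N$. Therefore
\[
\delta_i\ll_\eta\theta(\delta_{i-1}+\delta_i+\delta_{i+1})\qquad(0\le i<j).
\]
Since $\theta\to0$, induction on $i$ gives
$\delta_i\ll_\eta\theta\delta_{i+1}$. Thus
$\delta_0\ll_\eta\theta^j\delta_j\le\theta^{j+1}$, and the set in question has
diameter $O_\eta(\theta^{j+1})$.
\end{proof}

\section{The $W$-trick}\label{sec:W}

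The primes are not evenly distributed modulo small integers. Following
\cite{GT}, we build this into the model. Put
\[
w=\tfrac14\log L,\qquad W=\prod_{p\le w}p=L^{1/4+o(1)},\qquad
\rho=\Bigl(\frac{W}{\varphi(W)L}\Bigr)^d=o(1).
\]
We need $W=o(L)$ here, and $w\gg\log L$ in Section \ref{sec:forms}. For
$u^*\in(\Z/W\Z)^d$, let $Z(u^*)$ be the set of $y\in\Z^d$ such that every
coordinate of $u^*+y$ is coprime to $W$. We define a random set $\omega^*$ by
choosing $u^*$ uniformly, and then keeping each point of $Z(u^*)$ independently
with probability $\rho$.

The set $Z(u^*)$ is a union of $\varphi(W)^d$ cosets of $W\Z^d$. For $v$, $x'$
and $E$ as in Lemma \ref{lem:cells}, we therefore have, uniformly,
\begin{equation}\label{eq:Wcount}
\rho\,\#\{y\in Z(u^*):L^{-1}A_v(y-x')\in E\}=\Vol(E)+o(1).
\end{equation}

Call the path through $(y_1,\dots,y_j)$ \emph{regular} if $v_0,\dots,v_{j-1}$
lie in regular cells.

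\begin{lemma}\label{lem:paths}
Let $0\le j\le n$, and let $G$ be a continuous function on $X_j$ that vanishes
outside the tame set. Then, uniformly in $u^*$,
\[
\rho^j\,\E_{v_0}\sum_{\substack{\by\in Z(u^*)^j\\\text{\rm path regular}}}
G(\xi(v_0,\by))=\int G\,d\mu_j+O_\eta(\eps^d\|G\|_\infty)+o(1).
\]
The same sum with $G$ replaced by the indicator of the tame set is $O_\eta(1)$.
\end{lemma}

\begin{proof}
Put $y_0=x$. On a path with tame record, we have
$L^{-1}|A_{v_i}(y_{i+1}-y_i)|\ll_\eta1$. By \eqref{eq:samecell} and
\eqref{eq:Wcount}, once $y_i$ and the regular cell of $v_i$ are given,
\begin{equation}\label{eq:choices}
\text{there are $O_\eta(\rho^{-1})$ choices for $y_{i+1}\in Z(u^*)$.}
\end{equation}
For large $N$, the constant here does not depend on $\eps$. This proves the
last assertion.

We prove the first by induction on $j$. The case $j=0$ is trivial. Let $j\ge1$.
Fix $v_0,y_1,\dots,y_{j-1}$, with tame record $\xi'$ and with
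$v_0,\dots,v_{j-1}$ in regular cells. Put $v=v_{j-1}$ and write
\[
L^{-1}A_v(y_j-x_{j-1})=\tau v+b,\qquad b\in v^\perp.
\]
For $\tau\ge\eta/2$, the ray enters the ball about $y_j$ if and only if
$|b|<1$. In that case $\tau_j=\tau+O(\theta)$, and $v_j$ is the outgoing
velocity $v'(v,b)$ for the impact parameter $-b$.

As $|b|\to1$, we have $v'(v,b)\to v$, so $G(\xi',\tau,v'(v,b))$ vanishes for
$|b|$ near $1$. Extended by zero, these functions of $\tau v+b$ form an
equicontinuous family supported in a fixed ball. Approximate them by step
functions and apply \eqref{eq:Wcount}. We find that $\rho$ times the sum over
$y_j$ equals $G_1(\xi')+o(1)$, uniformly, where
\[
G_1(\xi')=\iint G(\xi',\tau,v')\sigma(v,v')\,d\tau\,dv'.
\]
By the last assertion, the errors add up to $o(1)$. The function $G_1$ is
continuous, vanishes outside the tame set, and satisfies
$\|G_1\|_\infty\ll_\eta\|G\|_\infty$.

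To apply the induction hypothesis, we must drop the condition that the cell of
$v_{j-1}$ be regular. There are $O(\eps^d\theta^{-j(d-1)})$ sequences of cells
$C_0,\dots,C_{j-1}$ of which only the last is irregular. For each of them,
\eqref{eq:choices} leaves $O_\eta(\rho^{1-j})$ choices for
$(y_1,\dots,y_{j-1})$. By Lemma \ref{lem:dispersion}, each choice occurs for a
set of $v_0$ of measure $O_\eta(\theta^{j(d-1)})$. With the weight
$\rho^{j-1}$, the cost of dropping the condition is
$O_\eta(\eps^d\|G\|_\infty)$.
\end{proof}

We now take $\cT(v_0)$ to be the set of all $\by\in(\Z^d)^n$ whose path is
regular and whose record lies in the support of $\Phi$. Neither $\cT(v_0)$ nor
$B(v_0,\by)$ depends on $u$ or $u^*$. Proposition \ref{prop:lower} reduces to
the following comparison.

\begin{proposition}\label{prop:compare}
For every fixed $\eps$ and every fixed $s\ge0$,
\[
\E_{v_0}\sum_{\by\in\cT(v_0)}\sum_{\substack{B'\subset B\\|B'|=s}}
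\bigl|\Prob(\by\cup B'\subset\omega)-\Prob(\by\cup B'\subset\omega^*)\bigr|
=o(1).
\]
\end{proposition}

\begin{proof}[Proof that Proposition \ref{prop:compare} implies Proposition
\ref{prop:lower}]
For fixed $\eps$ and $R$, we have $\Sigma(\omega)=\Sigma(\omega^*)+o(1)$ in
\eqref{eq:bonferroni}. To estimate $\Sigma(\omega^*)$, condition on $u^*$ and
put $m=|B\cap Z(u^*)|$. The $r$-neighbourhood of the $j$th segment is convex,
and its image under $L^{-1}A_{v_{j-1}}$ has volume $\kappa\tau_j+O(\theta)$. So
\eqref{eq:Wcount} gives
\[
\rho m\le\kappa(\tau_1+\dots+\tau_n)+o(1)\le T,
\qquad\text{where }T=\kappa n/\eta+1.
\]
The inner sum in \eqref{eq:bonferroni} vanishes unless $\by\in Z(u^*)^n$. In
that case, since $R$ is odd, it equals
\begin{align*}
\rho^n\sum_{s=0}^R\binom ms(-\rho)^s
&\ge\rho^n\Bigl((1-\rho)^m-\frac{(\rho m)^{R+1}}{(R+1)!}\Bigr)\\
&\ge\rho^n\Bigl(e^{-\kappa(\tau_1+\dots+\tau_n)}
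-\frac{T^{R+1}}{(R+1)!}-o(1)\Bigr).
\end{align*}
Lemma \ref{lem:paths}, with $G=\Phi e^{-\kappa(\tau_1+\dots+\tau_n)}$, now
gives
\[
\Sigma(\omega^*)\ge\int\Phi\,d\Pi
-O_\Phi\Bigl(\eps^d+\frac{T^{R+1}}{(R+1)!}\Bigr)-o(1).
\]
Let $N\to\infty$, and then $\eps\to0$ and $R\to\infty$.
\end{proof}

\section{Reduction to a one-dimensional estimate}\label{sec:one}

Write $\Lambda_q(b)=\frac{q}{\varphi(q)}1_{(b,q)=1}$. For $h\in\Z^k$ and an
interval of integers $I$, put
\[
\fA_I(h)=L^k\E_{b\in I}\prod_{l=1}^k1_{\cP}(b+h_l),\qquad
\fS(h)=\E_{b\in\Z/W\Z}\prod_{l=1}^k\Lambda_W(b+h_l).
\]
Given $K\ge1$, let
\[
D(h)=\max_I|\fA_I(h)-\fS(h)|,
\]
where $I$ runs over the subintervals of $[-KN,KN]$ of length at least $N/K$.
The smallness of $D(h)$ for a given $h$ is a statement of the same strength as
the Hardy--Littlewood conjecture. We only need it on average over a bilinear
family.

\begin{proposition}\label{prop:forms}
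Fix $K\ge1$, an even integer $e\ge2$, and bilinear forms
$\phi_1,\dots,\phi_k:\Z^{\ell}\times\Z^m\to\Z$, where $\ell\ge0$ and $m\ge1$,
that are pairwise distinct modulo every prime. Call $a\in\Z^\ell$
\emph{separating} if the linear forms $\phi_l(a,\cdot)$ are pairwise distinct.
Let $\E_{a,z}$ be the average over the integer points of
$[-KL,KL]^\ell\times[-KN/L,KN/L]^m$, and write $\phi=(\phi_1,\dots,\phi_k)$.
Then
\begin{equation}\label{eq:moments}
\E_{a,z}\fS(\phi(a,z))^e=O(1),\qquad
\E_{a,z}1_{a\ \mathrm{separating}}\,D(\phi(a,z))^e=o(1).
\end{equation}
\end{proposition}

\begin{proof}[Proof that Proposition \ref{prop:forms} implies Proposition
\ref{prop:compare}]
Here constants may depend on $\cQ$, $\Phi$, $\eps$ and $s$, and $K$ is large in
terms of them. Put $k=n+s$.

Consider a term $(v_0,\by,B')$, and let $C_j$ be the cell of $v_j$ for
$0\le j<n$. List the points of $B'$ as $y_{n+1},\dots,y_k$. For each $l>n$,
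choose $j(l)\in\{1,\dots,n\}$ such that $y_l$ is within $r$ of the $j(l)$th
segment. There are $O(1)$ possible functions $l\mapsto j(l)$, and we treat each
separately. Define $a_2,\dots,a_k\in\Z^d$ by
\begin{equation}\label{eq:tree}
\begin{aligned}
y_l&=y_{l-1}+M_{C_{l-1}}a_l&&(2\le l\le n),\\
y_l&=y_{j(l)}+M_{C_{j(l)-1}}a_l&&(n<l\le k).
\end{aligned}
\end{equation}
Each difference of points in \eqref{eq:tree} has length $O(N)$ and lies within
$2r$ of the line spanned by the corresponding velocity $v$. Its image under
$A_v$ thus has length $O(L)$, and \eqref{eq:basis} gives $|a_l|\ll L$.

For $a=(a_2,\dots,a_k)$ and $z=(z_0,\dots,z_{n-1})\in(\Z^d)^n$, define bilinear
forms by $\phi_1=0$ and
\[
\phi_l=\phi_{l-1}+z_{l-1}\cdot a_l\quad(2\le l\le n),\qquad
\phi_l=\phi_{j(l)}+z_{j(l)-1}\cdot a_l\quad(n<l\le k).
\]
Their coefficients are $0$ or $1$. The vector $a_l$ occurs in $\phi_l$ and in
no earlier form, so the forms are distinct modulo every prime. Let $z^{(i)}$ be
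the list of the $i$th rows of $M_{C_0},\dots,M_{C_{n-1}}$. Then
$\phi_l(a,z^{(i)})$ is the $i$th coordinate of $y_l-y_1$. The points $y_l$ are
distinct, so $a$ is separating.

Put $h^{(i)}=\phi(a,z^{(i)})$. The coordinates of $u$ are independent, and so
are those of $u^*$. Hence
\[
\Prob(\by\cup B'\subset\omega)=L^{-dk}\prod_{i=1}^d\fA_{I_i}(h^{(i)}),\qquad
\Prob(\by\cup B'\subset\omega^*)=L^{-dk}\prod_{i=1}^d\fS(h^{(i)}),
\]
where $I_i$ is the range of the $i$th coordinate of $u+y_1$. These
probabilities differ by at most $L^{-dk}\Delta$, where
\[
\Delta=\sum_{i=1}^dD(h^{(i)})\prod_{i'\ne i}
\bigl(\fS(h^{(i')})+D(h^{(i')})\bigr).
\]
The quantity $\Delta$ depends only on $a$ and on the cells.

Fix $a$ and the cells. By \eqref{eq:samecell} and \eqref{eq:count} with $q=1$,
there are $O(L^d)$ choices for $y_1$. Each of them determines all the $y_l$
through \eqref{eq:tree}. By Lemma \ref{lem:dispersion} with $j=n-1$, it occurs
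for a set of $v_0$ of measure $O(\theta^{n(d-1)})=O((L/N)^{dn})$. The sum in
Proposition \ref{prop:compare} is therefore
\begin{equation}\label{eq:weighted}
\ll L^{-d(k-1)}(L/N)^{dn}\sum_a\sum_{C_0,\dots,C_{n-1}}\Delta.
\end{equation}
Here $a$ is separating and of size $O(L)$. Each cell is regular and contains a
vector whose coordinates are all at least $\eta$ in absolute value.

For each $i$, Lemma \ref{lem:rows} shows that the map
$(C_0,\dots,C_{n-1})\mapsto z^{(i)}$ is $O(1)$-to-one. So every function
$H\ge0$ satisfies
\[
L^{-d(k-1)}(L/N)^{dn}\sum_a\sum_{C_0,\dots,C_{n-1}}H(a,z^{(i)})
\ll\E_{a,z}1_{a\ \mathrm{separating}}\,H(a,z).
\]
Apply H\"older's inequality, with $d$ equal exponents, to each of the $d$
products in $\Delta$. Each resulting factor involves a single $z^{(i)}$, so the
last bound applies to it. By \eqref{eq:moments} with $e=2d$, one factor is
$o(1)$ and the others are $O(1)$. Thus \eqref{eq:weighted} is $o(1)$.
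\end{proof}

\section{The linear forms estimate}\label{sec:forms}

It remains to prove Proposition \ref{prop:forms}. We use the following theorem
of Bienvenu \cite[Theorem 1.3]{Bienvenu}, which builds on \cite{GT,MN,GTZ}. As
usual, $\Lambda$ is the von Mangoldt function.

\begin{theorem}\label{thm:SW}
Fix integers $g,t\ge2$ and a real number $A>0$. Let
$\psi_1,\dots,\psi_t:\Z^g\to\Z$ be affine-linear forms whose linear parts are
pairwise linearly independent, with linear coefficients $O(L^A)$ and constant
terms $O(NL^A)$. Suppose that the local factor
\[
\beta_p=\E_{y\in(\Z/p\Z)^g}\prod_{i=1}^t\Lambda_p(\psi_i(y))
\]
is nonzero for every prime $p$. Let $\cK$ be a convex body within distance
$O(N)$ of the origin, of volume $\gg N^gL^{-A}$, on which all the forms are
positive. Then, uniformly in the forms and in $\cK$,
\[
\sum_{y\in\cK\cap\Z^g}\prod_{i=1}^t\Lambda(\psi_i(y))
=(1+o(1))\Vol(\cK)\prod_p\beta_p.
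\]
\end{theorem}

Without the positivity hypothesis, it follows that
\begin{equation}\label{eq:signed}
\frac{L^t}{\Vol(\cK)}\,\#\{y\in\cK\cap\Z^g:\psi_i(y)\in\cP\text{ for all }i\}
=(1+o(1))\prod_p\beta_p+o(1).
\end{equation}
Indeed, put $A'=A+t+1$ and remove the slabs $|\psi_i|\le NL^{-A'}$. The rest of
$\cK$ splits into at most $2^t$ convex pieces according to the signs of the
forms. The slabs, and the pieces of volume less than $N^gL^{-A'}$, contain
$O(N^gL^{-A'})$ lattice points. On each other piece, we apply the theorem after
changing the signs of some forms, which does not alter $\beta_p$. On such a
piece $\log|\psi_i|=(1+o(1))L$, and proper prime powers contribute
$O(N^{g-1/3})$.

\begin{proof}[Proof of Proposition \ref{prop:forms}]
Constants may depend on $K$, $e$ and the forms. By the Chinese remainder
theorem, $\fS(h)=\prod_{p\le w}\fS_p(h)$, where
\[
\fS_p(h)=\Bigl(1-\frac{\nu_p(h)}p\Bigr)\Bigl(1-\frac1p\Bigr)^{-k}
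\]
and $\nu_p(h)$ is the number of classes modulo $p$ among $h_1,\dots,h_k$. We
have $\fS_p\le1$ if $\nu_p=k$, and $\fS_p\le1+O(1/p)$ in every case. A nonzero
bilinear form modulo $p$ vanishes with probability at most $2/p$. The sides of
our box are longer than $W$, so the law of $(a,z)$ modulo $W$ is at most a
constant times the uniform law. Hence
\[
\E_{a,z}\fS(\phi(a,z))^e\ll\prod_{p\le w}\bigl(1+O(p^{-2})\bigr)\ll1.
\]
This is the first claim.

For the second, fix $0<\delta<1$ and an interval $J\subset[-3KN,3KN]$ of length
$\lfloor\delta N\rfloor$. Fix also a separating $a$ and a class
$z\equiv z^*\pmod W$, where $z^*\in[0,W)^m$. On this class
$\fS=\fS(\phi(a,z))$ is constant. We claim that, uniformly in $a$ and $z^*$,
\begin{equation}\label{eq:jth}
\E_{z\equiv z^*}\fA_J(\phi(a,z))^j=\fS^j+o(1+\fS^j)\qquad(1\le j\le e),
\end{equation}
where the average is over the points of the class in $[-KN/L,KN/L]^m$.

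If $\fS=0$, then for every $b$ some $b+\phi_l(a,z)$ has a prime factor at most
$w$. Only $O(w)$ values of $b$ can then contribute to $\fA_J$, and
\eqref{eq:jth} holds. If $jk=1$, it is the prime number theorem. Otherwise we
apply \eqref{eq:signed} to the $t=jk$ forms
\[
b_i+\phi_l(a,z^*+Wz')\qquad(1\le i\le j,\ 1\le l\le k)
\]
in the variables $(b_1,\dots,b_j,z')$. These range over a box of volume
$\gg_\delta N^{j+m}L^{-2m}$. The coefficients are $O(LW)=O(L^2)$. The linear
parts are pairwise independent because $a$ is separating.

For $p\le w$ we have $\beta_p=\fS_p^j\ne0$. Let $p>w$. Each form vanishes
modulo $p$ with probability $1/p$, so $\beta_p=1+O(1/p)$, which is nonzero. For
each pair $l<l'$, choose a nonzero coefficient of $(\phi_l-\phi_{l'})(a,\cdot)$,
and let $P$ be the product of these coefficients. If $p\nmid P$, the linear
parts remain pairwise independent modulo $p$. Any two forms then vanish
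together with probability $p^{-2}$, and inclusion--exclusion gives
$\beta_p=1+O(p^{-2})$. Since $0<|P|\le L^{O(1)}$, the integer $P$ has
$O(\log L/\log w)$ prime factors greater than $w$. Consequently,
\[
\prod_{p>w}\beta_p
=\exp\Bigl(O\Bigl(\frac1w+\frac{\log L}{w\log w}\Bigr)\Bigr)=1+o(1);
\]
a similar observation is made in \cite[Section 4]{Bienvenu}. This proves
\eqref{eq:jth}.

By the binomial theorem, \eqref{eq:jth} gives
$\E_{z\equiv z^*}(\fA_J-\fS)^e=o(1+\fS^e)$. Averaging over $z^*$ and $a$, and
using the first claim, we obtain
\begin{equation}\label{eq:oneinterval}
\E_{a,z}1_{a\ \mathrm{separating}}\,
\bigl|\fA_J(\phi(a,z))-\fS(\phi(a,z))\bigr|^e=o(1).
\end{equation}

Finally, cover $[-KN,KN]$ by $O(1/\delta)$ consecutive intervals $J$ of length
$\lfloor\delta N\rfloor$. The sum that defines $\fA_I$ has nonnegative terms.
It therefore lies between the sum over the $J$ contained in $I$ and the sum
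over the $J$ that meet $I$. As $|I|\ge N/K$, this gives
\[
D(h)\ll\max_J|\fA_J(h)-\fS(h)|+\delta\,\fS(h),
\]
with a constant independent of $\delta$. By \eqref{eq:oneinterval} and the
first claim, the second average in \eqref{eq:moments} is $O(\delta^e)+o(1)$.
Since $\delta$ is arbitrary, it is $o(1)$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Application to a particle launched from a lattice point}
\label{sec:quenched}

In Theorem \ref{thm:main} the starting point is spread over a macroscopic
region. We now fix it at a lattice point.

\begin{theorem}\label{thm:quenched}
Let $\cQ$ be a cube with sides parallel to the axes. There are sets
$\mathcal E_N\subset\Z^d\cap N\cQ$ of size $o(N^d)$ with the following
property. Let $u_N\in(\Z^d\cap N\cQ)\setminus\mathcal E_N$, and let $V$ have a
fixed density on $\Sp$. Then, for every $n$, the record $\xi_n(u_N,V)$
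converges in distribution to the first $n$ steps of the random flight with
initial velocity $V$.
\end{theorem}

\begin{proof}
Let $u$ be uniform in $\Z^d\cap N\cQ$, and let $v_0,v_0'$ be independent
uniform directions. We first show that
\begin{equation}\label{eq:pair}
\bigl(\xi_n(u,v_0),\xi_n(u,v_0')\bigr)\longrightarrow\Pi\otimes\Pi
\quad\text{in distribution.}
\end{equation}
We run the argument above with $x=0$ and with two paths in place of one.

Replace $U$ by the set of pairs in $U\times U$ for which no vertex
$c_1,\dots,c_n$ of either polygonal line lies on the other line. This set is
open and has full measure. Let $\Phi\ge0$ be continuous with compact support in
it. For a pair of paths with records in the support, the $2n$ centres are
distinct, and neither path meets the balls about the centres of the other. Let
$B$ be the set of all other lattice points within $r$ of either path. Then
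\eqref{eq:bonferroni} is again a lower bound, with the sum taken over pairs of
regular paths.

For the model $\omega^*$, equation \eqref{eq:Wcount} gives
\[
\rho\,|B\cap Z(u^*)|\le\kappa\sum_{j=1}^n(\tau_j+\tau_j')+o(1).
\]
Given $u^*$, the sum of a product $G(\xi)G'(\xi')$ over pairs of regular paths
factors, and Lemma \ref{lem:paths} evaluates both factors. The function
$\Phi\exp(-\kappa\sum_j(\tau_j+\tau_j'))$ is a uniform limit of linear
combinations of such products, with factors supported in the tame set for the
parameter $\eta/2$. The error of approximation is controlled by the last
assertion of Lemma \ref{lem:paths}. So the calculation of Section \ref{sec:W}
gives the lower bound $\int\Phi\,d(\Pi\otimes\Pi)$ when $N\to\infty$ and then
$\eps\to0$ and $R\to\infty$.

It remains to compare $\omega$ with $\omega^*$ on the $k=2n+s$ points of each
term. This is where we use that $x=0$ is a lattice point. The first centres
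satisfy $|A_{v_0}y_1|\ll L$ and $|A_{v_0'}y_1'|\ll L$, so that
\[
y_1=M_{C_0}a_1,\qquad y_1'=M_{C_0'}a_1',\qquad|a_1|,|a_1'|\ll L.
\]
We express the other points by \eqref{eq:tree}, each along a path to which it
belongs or is close. The $i$th coordinate of every point is now a bilinear form
in $a\in\Z^{dk}$ and in the list $z^{(i)}\in\Z^{2dn}$ of the $i$th rows of the
$2n$ matrices. As before, these forms are distinct modulo every prime, and $a$
is separating. The cells and $a$ determine all the points. By Lemma
\ref{lem:dispersion}, they confine $(v_0,v_0')$ to a set of measure
$O((L/N)^{2dn})$. Thus \eqref{eq:weighted} becomes
\[
L^{-dk}(L/N)^{2dn}\sum_a\sum_{\text{cells}}\Delta.
\]
As in Section \ref{sec:one}, this is $o(1)$ by H\"older's inequality, Lemma
\ref{lem:rows} and Proposition \ref{prop:forms}. The portmanteau theorem now
gives \eqref{eq:pair}.

Let $\Psi$ be real, bounded and continuous, and put
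$Y(u)=\E_{v_0}\Psi(\xi_n(u,v_0))$. By \eqref{eq:pair},
\[
\E_uY(u)\to\int\Psi\,d\Pi,\qquad
\E_uY(u)^2\to\Bigl(\int\Psi\,d\Pi\Bigr)^2.
\]
By Chebyshev's inequality, $Y(u)=\int\Psi\,d\Pi+o(1)$ outside a set of
$o(N^d)$ points. A diagonal argument, over $n$ and over a countable
convergence-determining family of functions $\Psi$, produces the sets
$\mathcal E_N$ and proves the theorem for uniform $V$. Since $v_0$ is part of
the record, a continuous density for $V$ can be absorbed into $\Psi$. The
general case follows by approximation in $L^1$.
\end{proof}

\end{document}
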